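# A short proof of the Berg–Nikolaev characterization of CAT(K) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg and Nikolaev proved that a geodesic space, of diameter at most $\pi/(2\sqrt K)$ if $K>0$, is CAT(K) if and only if its $K$-quadrilateral cosine is always $\le 1$, or always $\ge -1$. We give a short proof for all $K\neq0$. Either bound is a Lipschitz estimate for one explicit family of functions. Two applications of that estimate give the monotonicity of comparison angles.

## 1. Introduction

Let $K\ne0$. Multiplying the metric by $\sqrt{|K|}$, we assume throughout that $K=\pm1$. Put $(\operatorname{cs},\operatorname{sn})=(\cos,\sin)$ if $K=1$, and $(\operatorname{cs},\operatorname{sn})=(\cosh,\sinh)$ if $K=-1$. Write $|XY|$ for distance, and set
$$[XY]=\operatorname{cs}|XY|.$$
For $A\ne P$ and $B\ne Q$, the *$K$-quadrilateral cosine* is defined by
$$
K\operatorname{sn}|AP|\,\operatorname{sn}|BQ|\,\operatorname{cosq}_K(\overrightarrow{AP},\overrightarrow{BQ})
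=[PQ]+[AP][BQ]-\frac{([AP]+[BP])([AQ]+[BQ])}{1+[AB]}. \tag{1}
$$

**Theorem** (Berg–Nikolaev [3, Theorem 1.1]). *Let $M$ be a geodesic metric space, with $\operatorname{diam}M\le\pi/2$ if $K=1$. The following are equivalent.*

* (a) *$M$ is CAT(K), that is, an $\Re_K$ domain.*
* (b) *$\operatorname{cosq}_K(\overrightarrow{AP},\overrightarrow{BQ})\le 1$ for all $A\neq P$ and $B\ne Q$ in $M$.*
* (c) *$\operatorname{cosq}_K(\overrightarrow{AP},\overrightarrow{BQ})\ge -1$ for all $A\neq P$ and $B\ne Q$ in $M$.*

Geodesics are minimizing and have unit speed. Completeness, local compactness and uniqueness of geodesics are not assumed.

**Previous work.** The case $K=0$ is due to Berg and Nikolaev [2], and Sato [8] gave a short proof of it. Lebedeva and Petrunin [6] found an analogue for lower curvature bounds. The recent papers [4, 9] prove other four-point inequalities in CAT(K) spaces with $K>0$. For $K\neq0$, the only proof of the Theorem that I know of is the original one in [3], where the diameter bound is also shown to be sharp.

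That proof derives (a) from (b) or (c) in seven stages:

1. continuous dependence of geodesics on their endpoints;
2. a cross-diagonal estimate;
3. a growth estimate;
4. existence of proportional angles;
5. existence of Aleksandrov angles, using a construction from [2];
6. local angle comparison;
7. Aleksandrov's globalization theorem.

Four of these stages are carried out separately for (b) and for (c). The converse in [3] relies on [1] and on details of the proof of Reshetnyak's majorization theorem [7]. It also needs a limiting argument at diameter $\pi/2$.

**What is new.** The contribution of this note is the proof. The implications (b)⇒(a) and (c)⇒(a) are proved together, for both signs of $K$, using only the law of cosines and one-variable calculus. The argument applies directly to triangles of any size. It needs no existence of angles, no uniqueness or continuity of geodesics, and no globalization. It also gives a pointwise statement: the hypothesis for a single tail $B$ implies monotonicity of comparison angles at $B$. The converse uses only the textbook four-point property of CAT(K) spaces. No result of [1, 2, 3] is used.

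Two ideas are borrowed from [3]. One is to test a short chord near a vertex of a triangle against the opposite side; estimate (7) below is a counterpart of the cross-diagonal estimate. The other is to prove the converse by comparison with a model quadrilateral. The main saving is that the unknown lengths attached to the chord cancel in (10), so we never have to show that they converge.

## 2. Two identities

We use
$$\operatorname{cs}'=-K\operatorname{sn},\qquad \operatorname{cs}^2+K\operatorname{sn}^2=1,\qquad \operatorname{cs}(x\mp y)=\operatorname{cs}x\operatorname{cs}y\pm K\operatorname{sn}x\operatorname{sn}y .$$
Put
$$\tau(r)=\frac{\operatorname{sn}r}{1+\operatorname{cs}r},\qquad\text{so that}\qquad \tau'(r)=\frac1{1+\operatorname{cs}r}.$$
Thus $\tau(r)$ is $\tan(r/2)$ or $\tanh(r/2)$. On the range of distances in $M$ we have $\operatorname{cs}\ge0$, and $\tau,\tau',\tau''$ are all bounded by $1$ in absolute value.

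The comparison angle $\tilde\angle XBY\in[0,\pi]$ is given by the law of cosines,
$$[XY]-[BX][BY]=K\operatorname{sn}|BX|\,\operatorname{sn}|BY|\,\cos\tilde\angle XBY. \tag{2}$$
If $X$ or $Y$ equals $B$, we give the angle any value, and (2) still holds.

The following lemma applies in $M$. It also applies in the model surface $\mathbb S^2$ or $\mathbb H^2$, to quadruples with no antipodal pair.

**Lemma.** *Let $p=([AP]+[BP])\,\tau(|AB|)$. Then*
$$\operatorname{sn}^2|AP|=\operatorname{sn}^2|BP|+p^2-2p\operatorname{sn}|BP|\cos\tilde\angle ABP, \tag{3}$$
*and, if $A\ne P$ and $B\ne Q$,*
$$\operatorname{sn}|AP|\,\operatorname{cosq}_K(\overrightarrow{AP},\overrightarrow{BQ})=\operatorname{sn}|BP|\cos\tilde\angle PBQ-p\cos\tilde\angle ABQ. \tag{4}$$

*Proof.* Put $\mu=([AP]+[BP])/(1+[AB])$, so that $p=\mu\operatorname{sn}|AB|$. By (2),
$$
\begin{aligned}
K\big(p^2-2p\operatorname{sn}|BP|\cos\tilde\angle ABP\big)
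&=\mu^2(1-[AB]^2)-2\mu\big([AP]-[AB][BP]\big)\\
&=\mu(1+[AB])\big([BP]-[AP]\big)=[BP]^2-[AP]^2 .
\end{aligned}
$$
This is (3). The right side of (1) equals
$$\big([PQ]-[BP][BQ]\big)-\mu\big([AQ]-[AB][BQ]\big).$$
Applying (2) to both brackets gives (4). ∎

## 3. Either bound implies CAT(K)

**Proposition.** *Let $M$ be as in the Theorem and fix $B\in M$. Suppose that (b) or (c) holds for this $B$. Then for every geodesic $\gamma:[0,\ell]\to M$ starting at $B$ and every $C\neq B$, the angle $\tilde\angle\gamma(r)BC$ is nondecreasing in $r\in(0,\ell]$.*

The Proposition gives (b)⇒(a) and (c)⇒(a). Indeed, let $X,Y\neq B$ lie on the sides $BA$ and $BC$ of a geodesic triangle. Then
$$\tilde\angle XBY\le\tilde\angle ABY\le\tilde\angle ABC .$$
By (2), $|XY|$ is at most the distance between the corresponding points of the comparison triangle. This is the CAT(K) inequality.

*Proof of the Proposition.* For $Q\ne B$ define
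$$g_Q(Z)=\tau(|BZ|)\cos\tilde\angle ZBQ .$$

**Step 1: a Lipschitz estimate.** For $X\ne Y$, identity (4) reads
$$
\operatorname{sn}|XY|\,\operatorname{cosq}_K(\overrightarrow{XY},\overrightarrow{BQ})
=(1+[BY])\big(g_Q(Y)-g_Q(X)\big)+(1-[XY])\,g_Q(X).
$$
The last term is $O(|XY|^2)$, since $|g_Q|\le1$. Under (b), name the two points so that $g_Q(Y)\ge g_Q(X)$. Under (c), name them so that $g_Q(Y)\le g_Q(X)$. In both cases,
$$|g_Q(Y)-g_Q(X)|\le\tau'(|BY|)\,|XY|+O(|XY|^2), \tag{5}$$
with an absolute implied constant for $|XY|\le1$. Exchanging $X$ and $Y$ changes the right side only by $O(|XY|^2)$, so (5) holds in either order. This is our only use of (b) or (c).

By (5), $g_Q\circ\gamma$ is Lipschitz, and its derivative is at most $\tau'$ almost everywhere. Hence
$$
h_Q(Z):=\tau(|BZ|)-g_Q(Z)=\frac{K\big(\operatorname{cs}(|BZ|-|BQ|)-[ZQ]\big)}{(1+[BZ])\operatorname{sn}|BQ|}
\quad\text{is nondecreasing along }\gamma. \tag{6}
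$$
The formula for $h_Q$ follows from (2).

**Step 2: the choice of a chord.** The function $u(r)=\cos\tilde\angle\gamma(r)BC=g_C(\gamma(r))/\tau(r)$ is locally Lipschitz on $(0,\ell]$. So it suffices to show that $u'(r)\le0$ at each $r\in(0,\ell)$ where $u$ is differentiable. Fix such an $r$ and put
$$A=\gamma(r),\qquad p=([AC]+[BC])\,\tau(r),\qquad q=\operatorname{sn}|AC|,\qquad s=\operatorname{sn}|BC|>0 .$$

If $p=0$, then $K=1$ and $[AC]=[BC]=0$. By (2), $u(t)=[\gamma(t)C]/\sin t\ge0=u(r)$ for all $t\in(0,\ell]$, and so $u'(r)=0$. We may therefore assume that $p>0$.

For small $\varepsilon>0$, let $X=\gamma(r-p\varepsilon)$. Let $Y$ be the point with $|AY|=q\varepsilon$ on a geodesic from $A$ to $C$. Note that $Y\ne B$. Define $v$ and $w$ by
$$|BY|=r-v\varepsilon,\qquad |XY|=w\varepsilon .$$
These numbers depend on $\varepsilon$, but they are bounded: $|v|\le q$ and $0\le w\le p+q$.

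**Step 3: three estimates.** First, (6) gives $h_Y(X)\le h_Y(A)$. Since $\operatorname{cs}t=1-Kt^2/2+O(t^4)$, the two numerators in (6) are, up to $O(\varepsilon^4)$,
$$\tfrac12\big(w^2-(p-v)^2\big)\varepsilon^2\qquad\text{and}\qquad\tfrac12(q^2-v^2)\varepsilon^2 .$$
The denominators are positive and their ratio is $1+O(\varepsilon)$. Therefore
$$w^2\le p^2+q^2-2pv+O(\varepsilon). \tag{7}$$

Second, (5) gives
$$g_C(Y)-g_C(X)\le\tau'(r)\,w\,\varepsilon+O(\varepsilon^2). \tag{8}$$

Third, by (2),
$$s\,g_C(Z)=K\left(\frac{[ZC]+[BC]}{1+[BZ]}-[BC]\right).$$
As $Z$ passes from $A$ to $Y$, the distances $|ZC|$ and $|BZ|$ change by $-q\varepsilon$ and $-v\varepsilon$. So, up to $O(\varepsilon^2)$, the numerator changes by $Kq^2\varepsilon$ and the denominator by $Kv\varepsilon\operatorname{sn}r$. Hence
$$s\big(g_C(Y)-g_C(A)\big)=\tau'(r)\,(q^2-pv)\,\varepsilon+O(\varepsilon^2). \tag{9}$$

Now subtract (9) from $s$ times (8). Using $sw\le\frac12(s^2+w^2)$ and then (7), we obtain
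$$
\begin{aligned}
\frac{s}{\tau'(r)}\cdot\frac{g_C(A)-g_C(X)}{\varepsilon}
&\le\frac{s^2+w^2}2-q^2+pv+O(\varepsilon)\\
&\le\frac{s^2+p^2-q^2}{2}+O(\varepsilon)\;=\;ps\,u(r)+O(\varepsilon).
\end{aligned}\tag{10}
$$
The last equality is (3) with $P=C$. Both $v$ and $w$ have disappeared.

Since $g_C\circ\gamma=\tau u$, the left side of (10) tends to $ps\,(\tau u)'(r)/\tau'(r)$ as $\varepsilon\to0$. Thus $(\tau u)'(r)\le\tau'(r)u(r)$, that is, $u'(r)\le0$. ∎

*Remark.* The choices above come from the model surface. There $g_Q$ is a Cartesian coordinate in the stereographic or Poincaré chart centred at $B$, and $\tau'$ is the conformal factor of that chart. The ratio $p:q$ makes $\overrightarrow{XY}$ asymptotically parallel to $\overrightarrow{BC}$ along $\gamma$, so every inequality in Step 3 becomes an equality in the limit.

## 4. CAT(K) implies both bounds

We use the following standard fact [5, Proposition II.1.11].

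**Four-point property.** *Let $X_1X_2X_3X_4$ be a quadrilateral in a CAT(K) space, of perimeter less than $2\pi$ if $K=1$. Then the model surface contains a quadrilateral $\bar X_1\bar X_2\bar X_3\bar X_4$ with the same four side lengths, each of whose diagonals is at least as long as the corresponding original diagonal.*

Vertices may coincide. The usual proof does not need completeness: one glues two comparison triangles along a diagonal and, if the union is not convex, straightens the reflex angle by Aleksandrov's lemma [5, Lemma I.2.16].

**The bounds hold in the model surface.** Take a quadruple there with no antipodal pair. Let $e_A,e_P,e_Q$ be unit tangent vectors at $B$ pointing to $A,P,Q$, chosen arbitrarily for a point equal to $B$. By (4),
$$\operatorname{sn}|AP|\,\operatorname{cosq}_K(\overrightarrow{AP},\overrightarrow{BQ})=\big\langle \operatorname{sn}|BP|\,e_P-p\,e_A,\;e_Q\big\rangle .$$
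By (3), the first vector has length $\operatorname{sn}|AP|$. The Cauchy–Schwarz inequality gives $|\operatorname{cosq}_K|\le1$.

**Transfer to $M$.** Assume (a). Put $x=|AP|$, $y=|BQ|$ and
$$\Pi=([AP]+[BP])([AQ]+[BQ]).$$
By (1), the bounds in (b) and (c) are equivalent, respectively, to
$$K(1+[AB])\big([PQ]+\operatorname{cs}(x+y)\big)\le K\,\Pi, \tag{U}$$
$$K(1+[AB])\big([PQ]+\operatorname{cs}(x-y)\big)\ge K\,\Pi. \tag{L}$$

For (U) we apply the four-point property to $APQB$, whose diagonals $AQ$ and $BP$ occur only on the right. For (L) we apply it to $APBQ$, whose diagonals $AB$ and $PQ$ occur only on the left. Both inequalities hold in the model. So it suffices to check that passing to the model does not increase the side of the inequality containing the diagonals.

For $K=-1$ this is immediate, because $\cosh$ is positive and increasing on $[0,\infty)$. Now let $K=1$, and recall that $\Pi\ge0$ in $M$.

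*Inequality (U).* If $x+y+|PQ|\ge\pi$, then $\pi-|PQ|\le x+y\le\pi$. The left side is then at most $0$, and (U) holds. Otherwise the perimeter of $APQB$ is less than $2\pi$. By the triangle inequality in the model, both $x+|\bar B\bar P|$ and $y+|\bar A\bar Q|$ are at most $x+y+|PQ|<\pi$. So both factors of $\Pi$ are positive in the model. Neither factor has increased, and hence $\Pi$ has not increased.

*Inequality (L).* In $M$, both factors on the left are nonnegative, since $|x-y|\le\pi/2$. We may therefore assume $\Pi>0$. Then some side of $APBQ$ is shorter than $\pi/2$, so its perimeter is less than $2\pi$. Finally,
$$
\begin{aligned}
(1+[AB])\big([PQ]+\cos(x-y)\big)
&\ge(1+[\bar A\bar B])\big([PQ]+\cos(x-y)\big)\\
&\ge(1+[\bar A\bar B])\big([\bar P\bar Q]+\cos(x-y)\big).
\end{aligned}
$$

Thus (a) implies (b) and (c), and the Theorem is proved. ∎
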